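# Merger Analysis with Unobserved Prices, Quantities, and Margins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Methods for evaluating a merger without price data rely on the firms' margins, and on either measured diversion ratios or a known demand model. I show that none of these is needed when the analyst observes revenues in many markets together with cost shifters such as tariffs or exchange rates. In multiproduct Bertrand oligopoly, these data nonparametrically identify the demand system. They therefore identify margins, diversion ratios, pass-through rates, and the percentage price effects of a merger. The result holds for any number of firms and for every demand system in a class that contains all finite mixtures of CES preferences. A quantitative version bounds the error caused by a misestimated reduced form or by missing markets. With single-product firms and symmetric demand, the result extends to a class that contains nested CES.

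## 1 Introduction

### 1.1 Motivation

The price effect of a horizontal merger depends on the parties' margins, the diversion of sales between them, and the rate at which pricing pressure is passed through. Koh (2025) shows that an analyst who knows these statistics does not need prices. Each of them, however, is hard to obtain. Accounting margins need not reflect marginal costs, diversion ratios usually come from surveys or an assumed demand model, and pass-through depends on demand curvature. Koh closes by asking for other ways to measure all three.

Revenue is the one outcome that is nearly always recorded, so it is natural to ask whether revenue can deliver them. There are reasons for doubt. Bond et al. (2021) show that the usual production-based markup estimator is uninformative when revenue replaces output. Oligopoly adds a further obstacle. When a cost shock hits one firm, every firm changes its price, so the observed revenue response mixes unknown demand slopes with unknown strategic reactions.

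### 1.2 Main Findings

I show that equilibrium revenues, observed as costs vary, determine the demand system. Prices, quantities, margins, and product quality are all unobserved, and demand has no parametric form.

The argument has two steps. The first is standard: cost shifters identify the marginal costs at which any given vector of revenues is an equilibrium outcome. I call this relation the *marginal revenue function*. The second step is the contribution of the article. Theorem 1 shows that only one demand system can generate a given marginal revenue function.

The idea is that a price is an average of marginal revenues along a path on which the firm shrinks its output to zero while rivals' prices stay fixed. That path is not observed, because it depends on the demand system being sought. It only visits higher prices, however, and a product with a high price has little influence on the others. Demand can therefore be determined step by step, starting from the region where nothing is sold.

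Theorem 1 allows any ownership structure and any finite mixture of CES consumers, with unknown tastes, consideration sets, and price sensitivities. Theorem 2 shows that the second step is stable. Errors in the marginal revenue function carry over at most proportionally, and omitting markets with revenues below $\ell$ costs at most a power of $\ell$. Theorem 3 replaces the small-influence condition by symmetry and smoothness when firms sell one product each, which brings in nested CES. Proposition 2 concludes that first-order merger statistics and full merger simulations are identified.

### 1.3 Relationship to the Literature

First, the article adds to work on sufficient statistics for mergers (Werden, 1996; Farrell and Shapiro, 2010; Jaffe and Weyl, 2013). The closest paper is Koh (2025). His first-order results take margins, revenue diversion ratios, and pass-through as data. His simulations require margins, a known distribution of taste shocks, and a common price sensitivity. I derive the statistics from revenues and drop these requirements.

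Second, it relates to nonparametric demand identification. Berry and Haile (2014) and Borusyak et al. (2025) observe prices and quantities. Byrne et al. (2022) replace instruments with cost data but still observe prices and shares. Adão, Costinot, and Donaldson (2017) identify demand from expenditure shares and trade costs under perfect competition. I borrow their treatment of unobserved shocks as multipliers of price, and my first step is the completeness argument of Newey and Powell (2003) as used in that work and by Berry and Haile. Under perfect competition the first step already gives inverse demand. Under oligopoly it gives inverse demand net of an unknown markup function, and my theorems separate the two.

Third, it relates to the measurement of market power from revenue. Panzar and Rosse (1987) study the response of revenue to factor prices, which reveals the markup of a monopolist with isoelastic demand. Klette and Griliches (1996) impose CES demand. Kasahara and Sugita (2020) and Chow, Kasahara, and Sugita (2026) identify markups nonparametrically from revenue and input panels, given a restriction on returns to scale. They assume monopolistic competition, and they recover the whole demand system within homothetic aggregator classes. To my knowledge, no earlier result identifies a nonparametric demand system in strategic oligopoly without prices, quantities, or margins.

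The approach has costs. Koh's formulas apply to a single market. Mine need many markets with a common demand system, cost shifters of known size, and markets in which products sell little. Section 3.5 explains why the last two requirements cannot simply be dropped.

### 1.4 Outline

Section 2 sets out the model, and Section 3 states the main identification results. Section 4 treats CES and nested CES demand, Section 5 turns to mergers, and Section 6 concludes. Appendix A contains the proofs.

## 2 Model

### 2.1 Setup

There are $n$ products, partitioned among firms. I identify a firm with the set $F$ of its products. In a given market, product $j$ has price $p_j$, constant marginal cost $c_j$, and quality $\xi_j>0$. All three are unobserved and vary across markets. Write

$$x_j=\log(p_j/\xi_j),\qquad z_j=\log(c_j/\xi_j).$$

The vector of revenues, divided by an observed measure of market size, is $r=R(x)$. The *demand system* $R$ is unknown and common to all markets. Observed market characteristics can be conditioned on throughout. The restriction is that unobserved demand shocks act like price changes. This holds in Koh's discrete-continuous model when shocks shift products' mean utilities.

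Let $N_{jk}(x)=-\partial\log R_j/\partial x_k$. The own-price elasticity of demand and the revenue diversion ratio are

$$\epsilon_{jj}=-1-N_{jj},\qquad D^R_{j\to k}=-\frac{R_kN_{kj}}{R_jN_{jj}}. \tag{1}$$

An *orthant* is a set $\{x:x\ge\underline x\}$, and $|\cdot|$ is the maximum norm. A scalar added to a vector is added to each coordinate. Assumptions on the model carry the prefix M, and assumptions on data carry the prefix D.

**Assumption M1 (Demand).** The function $R:\mathbb R^n\to(0,\infty)^n$ is $C^2$ and satisfies the following.

- (a) $N_{jk}\le0$ for $j\ne k$, and $\sum_jR_j$ is nonincreasing in each $x_k$.
- (b) On each orthant there is a constant $\kappa\ge1$ with $N_{jj}\le\kappa$ and $\sum_kN_{jk}\ge1/\kappa$ for all $j$.
- (c) $\partial R_j/\partial x_k=\partial R_k/\partial x_j$ whenever $j$ and $k$ belong to the same firm.

Part (a) says that the products and the outside good are substitutes. Part (b) bounds elasticities and requires a uniform price increase to reduce each product's revenue. Part (c) is Slutsky symmetry within a firm. It is vacuous for single-product firms, and no symmetry across firms is assumed.

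### 2.2 Firm's Problem

Firms set prices simultaneously. Firm $F$ maximizes $\sum_{j\in F}m_jR_j(x)$, where $m_j=1-e^{z_j-x_j}$ is the relative margin. Its first-order conditions are

$$(1-m_j)R_j+\sum_{k\in F}m_k\frac{\partial R_k}{\partial x_j}=0,\qquad j\in F. \tag{2}$$

Let $N^b$ be $N$ with the entries that link different firms set to zero. By M1(c), the conditions of all firms can be written as

$$(I+N^b(x))\,m=\mathbf 1. \tag{3}$$

I assume that prices in every market satisfy these conditions.

**Lemma 1 (Inversion and margins).** *Suppose M1 holds.*

1. *$R$ is injective with a $C^2$ inverse $X$. Its range is open and contains every positive vector that lies below a point of the range.*
2. *Equation (3) has a unique solution $m(x)$, which is $C^1$. On an orthant with constant $\kappa$, $\frac1{1+\kappa}\le m_j\le\frac{\kappa}{1+\kappa}$.*

### 2.3 The Marginal Revenue Function and Its Properties

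Define

$$\mu_j(x)=-\log(1-m_j(x)),\qquad \Gamma(x)=x-\mu(x),\qquad \gamma(r)=\Gamma(X(r)).$$

The log markup $\mu_j$ lies in $(0,\log(1+\kappa)]$. The first-order conditions say that $z=\Gamma(x)$, or equivalently

$$z=\gamma(r). \tag{4}$$

I call $\gamma$ the *marginal revenue function*, since $e^{\gamma_j}$ is the firm's marginal revenue from one quality-adjusted unit of product $j$.

**Lemma 2 (Price as an average of marginal revenues).** *Suppose M1 holds. Fix a firm $F$ and a point $x$. Let $x(s)$ start at $x$ and solve $\dot x_j=m_j(x(s))$ for $j\in F$, with all other coordinates constant. Then each quantity sold by $F$ falls in proportion to $e^{-s}$, and*

$$e^{x_j}=\int_0^\infty e^{-s}\exp\gamma_j\big(R(x(s))\big)\,ds,\qquad j\in F. \tag{5}$$

The link between optimal margins and proportional reductions in output goes back to Ramsey (1927); see also Armstrong and Vickers (2018). For a single-product monopolist, Lemma 2 settles identification, because quantity is the integral of $e^{-\gamma}$ over revenue. In oligopoly, (5) is circular. The integrand depends on rivals' revenues at fixed rivals' *prices*, and those revenues depend on $R$.

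## 3 Identification of Demand and Margins

### 3.1 Assumptions on Data

**Assumption D1 (Revenues and cost shifters).** The analyst knows the ownership structure and the joint distribution across markets of $r$ and a vector $w\in\mathbb R^n$. Costs satisfy $z=w+\omega$, where $w$ and $\omega$ are integrable and $E[\omega\mid w]=0$.

**Assumption D2 (Completeness).** If $h(r)$ is integrable and $E[h(r)\mid w]=0$, then $h(r)=0$ almost surely.

**Assumption D3 (Support).** For some $\bar r\in(0,\infty]$, the support of $r$ contains $U=R(\mathcal X)$, where $\mathcal X=\{x:\sum_jR_j(x)<\bar r\}$.

The residual $\omega$ combines unobserved cost and quality shocks, which may be arbitrarily correlated. Its zero mean fixes the units of quality. The set $\mathcal X$ is open and closed under price increases, and it equals $\mathbb R^n$ when $\bar r=\infty$.

A demand system $\tilde R$ is *consistent with the data* if it satisfies M1 and generates the observed distribution of $(r,w)$ through its own version of (4), for some residual that satisfies D1. Objects derived from $\tilde R$ carry a tilde.

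### 3.2 Identification of the Marginal Revenue Function

**Proposition 1 (Marginal revenue).** *Suppose M1 and D1–D3 hold. If $\tilde R$ is consistent with the data, then its range contains $U$, and $\tilde\gamma=\gamma$ on $U$.*

### 3.3 Identification of Demand

Proposition 1 identifies $X(r)-\mu(X(r))$. It remains to separate price from markup. Let $P=\partial\Gamma/\partial x$. Where it is invertible, $P^{-1}$ is the matrix of cost pass-through elasticities.

**Assumption M2 (Small products have small effects).** On each orthant there are $a>0$ and $\kappa\ge1$ such that, for all $j$ and all $k\neq j$,

$$|N_{jk}|+|P_{jk}|\le\kappa e^{-ax_k},\qquad \frac1\kappa-\kappa e^{-ax_j}\le P_{jj}\le\kappa .$$

The first inequality says that a product's influence on other products fades as its price rises. The second says that own marginal revenue has a bounded slope, which is bounded away from zero at high prices. Both hold automatically on compact sets, so M2 restricts only the tails.

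**Theorem 1 (Identification of demand).** *Suppose D1–D3 hold and the true demand system $R$ satisfies M1 and M2. Then every demand system consistent with the data equals $R$ on $\mathcal X$. In particular, quality-adjusted prices, marginal costs, and margins are identified in every market with $r\in U$.*

The competing demand system need not satisfy M2. The proof follows the gap between two candidate systems along the paths of Lemma 2. The gap for a product is bounded by a discounted sum of the gaps for all products at higher prices. Each term is weighted by the influence of the product concerned, and that influence decays along the product's own path. The resulting inequality has only the zero solution, however strongly the firms interact at the observed prices.

### 3.4 Stability

In practice $\gamma$ is estimated with error, and markets with very small revenues are missing. Let $U_\ell=\{r\in U:\min_jr_j\ge\ell\}$.

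**Theorem 2 (Stability).** *Let $R$ satisfy M1 and M2, and fix $r^0\in U$ and $\tilde\kappa\ge1$. There are constants $K,b>0$ with the following property. Let $0<\ell\le\min_jr_j^0$ and $0\le\Delta\le1$. Let $\tilde R$ satisfy M1, with constant $\tilde\kappa$ on the orthant $\{x\ge\gamma(r^0)-1\}$. If the range of $\tilde R$ contains $U_\ell$ and $|\tilde\gamma-\gamma|\le\Delta$ on $U_\ell$, then*

$$|\tilde X(r^0)-X(r^0)|\le K(\Delta+\ell^{\,b}).$$

*The same bound holds for the difference between the two vectors of log markups at $r^0$.*

Recovering markups from $\gamma$ thus requires no derivatives of $\gamma$. The theorem concerns only this step. Estimating $\gamma$ remains a nonparametric instrumental variables problem.

### 3.5 Meeting Data Assumptions

**Assumption D1: Cost shifters.** The shifter must enter log cost with a known coefficient. Examples are a tariff or exchange rate on a product imported for resale, and a log input price multiplied by a known constant cost share. The coefficient cannot be left free. If a monopolist faces $R=e^{-\rho x}$ and $z=\theta w+\omega$, the data reveal only $\rho\theta$, while the margin is $1/(1+\rho)$.

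**Assumption D2: Completeness.** Suppose $\Gamma$ is a bijection of $\mathbb R^n$, and $\omega$ is nondegenerate Gaussian and independent of $w$. Then $r$ and $z$ determine each other. By completeness of exponential families, D2 holds whenever $w$ has a density. D3 also holds, with $\bar r=\infty$. The shifters may therefore have small support, since unobserved shocks can supply the markets with low sales.

**Assumption D3: Small revenues.** The term $\ell^{\,b}$ in Theorem 2 cannot be removed, even under monopoly.

**Example 1.** Let $n=1$ and $R(x)=e^{-x}$. The margin is $1/2$ and marginal revenue is $1/(2r)$. Let $C$ be a smooth function with $C'<0$ that equals $1/(2r)$ outside $(\ell/2,\ell)$ and exceeds it inside. Define another demand curve by the quantity $\tilde q(r)=\int_0^r du/C(u)$ and the price $r/\tilde q(r)$.

Since $\tilde q$ is strictly convex, price falls as revenue rises. The new curve coincides with the old one at high prices, so it satisfies M1 and M2. Its marginal revenue is $C$, which agrees with the original for $r\ge\ell$. In that range $\tilde q=r^2-h$ for a constant $h>0$, so the margin is $\frac12+\frac{h}{2r^2}$. Data confined to $r\ge\ell$ cannot tell the two curves apart. ∎

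## 4 Consumer Demand

### 4.1 Identification Under Mixed CES Preferences

Suppose there are finitely many consumer types $i$, with budgets $B_i>0$, elasticities of substitution $1+\rho_i>1$, and tastes $\beta_{ij}\ge0$. Each product has $\beta_{ij}>0$ for some type. Revenues are

$$R_j(x)=\sum_iB_i\alpha_{ij}(x),\qquad \alpha_{ij}(x)=\frac{\beta_{ij}e^{-\rho_ix_j}}{1+\sum_k\beta_{ik}e^{-\rho_ix_k}}. \tag{6}$$

A zero $\beta_{ij}$ removes product $j$ from the consideration set of type $i$.

**Lemma 3 (Mixed CES).** *Every system of the form (6) satisfies M1 and M2, under any ownership structure.*

This is Koh's CES model with finitely many types, extended to heterogeneous price sensitivity. Such mixtures can approximate general random utility models (McFadden and Train, 2000). Theorem 1 requires no knowledge of the types, nor even the knowledge that demand has this form.

### 4.2 Identification Under Symmetric Demand

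Nested CES violates M2. When a whole nest is expensive, a product with tiny sales can still matter greatly to its neighbors. With single-product firms, full symmetry and smoothness can take the place of M2.

**Assumption M3 (Smooth symmetric demand).** Each firm sells one product, $R$ is $C^\infty$, and $\partial R_j/\partial x_k=\partial R_k/\partial x_j$ for all $j,k$. On each orthant, every derivative of $\log R$ of positive order is bounded, and every $P_{jj}$ is bounded below by a positive constant.

**Theorem 3 (Identification under symmetry).** *Suppose D1–D3 hold and $R$ satisfies M1 and M3. Then every demand system that satisfies M3 and is consistent with the data equals $R$ on $\mathcal X$.*

For nested CES, partition the products into nests $g$ and take parameters $\beta_j>0$ and $\rho_g\ge\rho>0$. With $H_g=\sum_{k\in g}\beta_ke^{-\rho_gx_k}$, set

$$\alpha_{j|g}=\frac{\beta_je^{-\rho_gx_j}}{H_g},\qquad R_j=\alpha_{j|g}\frac{H_g^{\rho/\rho_g}}{1+\sum_{g'}H_{g'}^{\rho/\rho_{g'}}}\qquad(j\in g). \tag{7}$$

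**Lemma 4 (Nested CES).** *With single-product firms, every system of the form (7) satisfies M1 and M3.*

## 5 Merger Simulation

Consider a market with pre-merger revenues $r^0\in U$. A merger changes the ownership partition and changes marginal costs by given proportions $\ddot c_j>-1$. Let $\ddot p_j$ denote the proportional change in the price of product $j$.

**Proposition 2 (Merger effects).** *Under the assumptions of Theorem 1 or Theorem 3, the following are identified.*

1. *Pre-merger margins, elasticities, revenue diversion ratios, and pass-through rates, and hence the gross upward pricing pressure indices and compensating marginal cost reductions.*
2. *All vectors $\ddot p$ that solve the post-merger first-order conditions and leave total revenue below $\bar r$, together with the resulting revenues and profits. These include every solution with $\ddot p\ge0$.*
3. *The resulting change in Marshallian consumer surplus, if the Jacobian of $R$ is symmetric.*
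4. *The whole set of post-merger Nash equilibria, expressed as proportional price changes, if $\bar r=\infty$.*

Parts 2–4 involve no first-order approximation. Part 2 also shows that D3 suits merger analysis. If $\bar r$ exceeds total revenue in the market under review, the identified region contains every price increase that the merger could cause.

## 6 Conclusion

Revenues and cost shifters identify the inputs to unilateral effects analysis in Bertrand oligopoly. Margins, diversion ratios, and pass-through need not be measured separately, and demand need not have a known form.

Three limits remain. First, conduct and constant marginal costs are maintained assumptions. When $\Gamma$ is invertible, price-taking firms facing the demand system $R\circ\Gamma^{-1}$ would generate the same revenues, so revenues alone do not test conduct. Second, neither identification theorem covers multiproduct firms facing nested CES demand, and I do not know whether identification holds there. Third, Theorem 2 reduces the estimation of markups to the estimation of $\gamma$, but I have not developed an estimator or inference.

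# Appendix

## A Proofs

### A.1 Proof of Lemma 1

Let $A$ be a matrix with nonpositive off-diagonal entries and row sums in $[s_1,s_2]$, where $s_1>0$. Write $A=D(I-A')$ with $D$ the diagonal of $A$. Then $A'\ge0$ has row sums below one, so $A^{-1}$ exists and is nonnegative. Applying $A^{-1}$ to $s_1\mathbf 1\le A\mathbf 1\le s_2\mathbf 1$ gives

$$\mathbf 1/s_2\le A^{-1}\mathbf 1\le\mathbf 1/s_1. \tag{8}$$

On an orthant, $I+N^b$ has row sums in $[1+1/\kappa,\,1+\kappa]$. This proves part 2.

By (8), $N$ and any average of its values over an orthant have nonnegative inverses of norm at most $\kappa$. Any two points $x,x'$ lie in a common orthant, and $\log R(x')-\log R(x)=-\bar N(x'-x)$, where $\bar N$ is the average of $N$ over the segment between them. So $R$ is injective. The inverse function theorem shows that the range is open and $X$ is $C^2$.

Finally, let $r$ be positive with $r\le R(x)$, and put $h=\log R(x)-\log r\ge0$. The solution of $\dot x=N(x)^{-1}h$ starting at $x$ is nondecreasing and has speed at most $\kappa|h|$. It therefore exists up to time one, when revenue equals $r$. ∎

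### A.2 Proof of Lemma 2

The path exists for all $s\ge0$ because $m$ is $C^1$ and bounded. For $j\in F$, (3) gives $\frac{d}{ds}\log R_j=-(N^bm)_j=m_j-1$. Log quantity equals $\log R_j-x_j$ up to a constant, so its derivative is $-1$. Also,

$$\frac d{ds}e^{x_j-s}=-(1-m_j)e^{x_j-s}=-e^{-s}e^{\Gamma_j}.$$

Since $\dot x_j\le\kappa/(1+\kappa)<1$, the term $e^{x_j-s}$ tends to zero. Integrating gives (5). ∎

### A.3 Proof of Proposition 1

The vector $r$ lies in the range of $\tilde R$ almost surely. For $r'\in U$, the points of $U$ that strictly exceed $r'$ form a nonempty open set, which has positive probability by D3. Some such point is thus in the range of $\tilde R$, and so is $r'$ by Lemma 1.

By (4) and D1, $E[\gamma(r)\mid w]=w=E[\tilde\gamma(r)\mid w]$. By D2, $\tilde\gamma(r)=\gamma(r)$ almost surely. Both functions are continuous on $U$, so D3 gives equality on all of $U$. ∎

### A.4 The Gap Between Two Demand Systems

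Let $R$ and $\tilde R$ satisfy M1, and put $\delta(x)=\log\tilde R(x)-\log R(x)$. Whenever $\tilde R(x)$ is in the range of $R$, define

$$\hat x=X(\tilde R(x)),\qquad \zeta=\hat x-x,\qquad e=\tilde\Gamma(x)-\Gamma(\hat x)=(\tilde\gamma-\gamma)(\tilde R(x)).$$

Let $\bar N$ and $\bar P$ be the averages of $N$ and $P$ over the segment from $x$ to $\hat x$. Let $\nu$ be the diagonal matrix with entries

$$\nu_k=\int_0^1(1-m_k(x))^s(1-\tilde m_k(x))^{1-s}\,ds .$$

**Lemma 5 (Gap equation).** *Let $S$ be a connected subset of an orthant $\{x\ge\underline x\}$ on which $\tilde R$ has constant $\tilde\kappa$. Let $\kappa\ge\tilde\kappa$ be a constant for $R$ on $O=\{x\ge\underline x-1-\log(1+\tilde\kappa)\}$. Suppose $e$ is defined at some point of $S$, and $|e|\le1$ wherever it is defined on $S$. Then $e$ is defined on all of $S$, and on $S$,*

$$\hat x\in O,\qquad|\zeta|\le1+\log(1+\kappa),\qquad\delta=-\bar N\zeta .$$

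*Moreover, with $Q=(I+N^b)\,\nu\,\bar P\bar N^{-1}$, every firm $F$ and every $j\in F$ satisfy*

$$\sum_{k\in F}\tilde m_k\,\partial_k\delta_j=(Q\delta)_j-\big((I+N^b)\nu e\big)_j. \tag{9}$$

*Proof.* Where $e$ is defined,

$$\zeta=\mu(\hat x)-\tilde\mu(x)-e. \tag{10}$$

Since $\mu>0$ and $\tilde\mu\le\log(1+\tilde\kappa)$, we get $\hat x\in O$. Then $\mu(\hat x)\le\log(1+\kappa)$, which bounds $\zeta$.

The subset of $S$ on which $e$ is defined is relatively open, because the range of $R$ is open. It is relatively closed, because along a convergent sequence the points $\hat x$ are bounded and have a limit point. It therefore equals $S$.

Next, $\delta=\log R(\hat x)-\log R(x)=-\bar N\zeta$, and so

$$\Gamma(x)-\tilde\Gamma(x)=-\bar P\zeta-e=\bar P\bar N^{-1}\delta-e .$$

Since $\Gamma_k(x)-\tilde\Gamma_k(x)=\log(1-m_k)-\log(1-\tilde m_k)$, the definition of $\nu$ gives $\tilde m-m=\nu(\Gamma-\tilde\Gamma)$. Finally, apply (3) to both systems:

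$$\sum_{k\in F}\tilde m_k\partial_k\delta_j=\big((N^b-\tilde N^b)\tilde m\big)_j=\big((I+N^b)\tilde m\big)_j-1=\big((I+N^b)(\tilde m-m)\big)_j .$$

Substituting for $\tilde m-m$ gives (9). ∎

### A.5 Proof of Theorems 1 and 2

I prove Theorem 2 first. The letter $K$ denotes constants that may change from line to line but depend only on $R$, $r^0$, and $\tilde\kappa$.

**Step 1: A box covered by the data.** Let $x^0=\tilde X(r^0)$. Markups are positive, so $x^0\ge\tilde\gamma(r^0)\ge\gamma(r^0)-1$. Put

$$T=\tilde\kappa^{-1}\log\big(\min_jr_j^0/\ell\big),\qquad S=\{x:x^0\le x\le x^0+T\}.$$

For $x\in S$, M1 gives $\sum_j\tilde R_j(x)<\bar r$ and $\tilde R_j(x)\ge r^0_je^{-\tilde\kappa(x_j-x_j^0)}\ge\ell$. So $\tilde R(x)\in U_\ell$ whenever it is in the range of $R$, as it is at $x^0$.

Lemma 5 therefore applies with $\underline x=\gamma(r^0)-1$. On $S$ we have $|e|\le\Delta$, $|\zeta|\le K$, and $|\delta|\le K$. Let $\kappa\geq\tilde\kappa$ and $a$ be constants for M1 and M2 on the orthant $O$ of that lemma, and write

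$$u_k=x_k-x^0_k\in[0,T],\qquad v_k=e^{-au_k}\in(0,1].$$

**Step 2: The structure of $Q$.** Call a continuous matrix function on $S$ *nearly diagonal* if it can be written as $D+E$, where $D$ is continuous and diagonal with entries in $[1/K,K]$, and $|E_{jk}|\le Kv_k$ for all $j,k$. Products of nearly diagonal matrices are nearly diagonal. If such a matrix $A$ has an inverse of norm at most $K$, the inverse is nearly diagonal too, because $A^{-1}=D^{-1}-A^{-1}ED^{-1}$.

Every point $x'$ on the segment from $x$ to $\hat x$ satisfies $e^{-ax'_k}\le Kv_k$, since $\zeta$ is bounded and $x^0\ge\underline x$. By M1 and M2, the matrices $I+N^b$, $\bar N$, and $\bar P$ are nearly diagonal. For $\bar P$, take $D_{jj}=\max\{\bar P_{jj},1/\kappa\}$. The diagonal entries of $\nu$ lie in $[1/(1+\kappa),1]$, and $\bar N^{-1}$ has norm at most $\kappa$.

Hence $Q$ is nearly diagonal. Let $D$ be the diagonal term in its decomposition, and let $d>0$ be a lower bound for the entries $D_{jj}$ that depends only on $R$, $r^0$, and $\tilde\kappa$.

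**Step 3: Integration along the firm's path.** Fix $x\in S$ and a product $j$ of firm $F$. Let $x(s)$ start at $x$ and solve $\dot x_k=\tilde m_k$ for $k\in F$, with the other coordinates constant. Every coordinate moves at a speed in $[0,1]$, and coordinate $j$ moves at speed at least $\theta=1/(1+\kappa)$. Let $s^*$ be the first time at which some $u_k$ equals $T$. Then $T-\max_ku_k(x)\le s^*<\infty$.

By (9), along the path up to time $s^*$,

$$\frac{d\delta_j}{ds}=D_{jj}\delta_j+f_j,\qquad|f_j|\le K\Big(\Delta+\sum_kv_k|\delta_k|\Big).$$

Solving backward from $s^*$, and using $D_{jj}\ge d$ and $|\delta|\le K$, gives

$$|\delta_j(x)|\le Ke^{-ds^*}+K\Delta+K\int_0^{s^*}e^{-ds}\sum_k\big(v_k|\delta_k|\big)(x(s))\,ds. \tag{11}$$

**Step 4: A weighted norm.** The weight below is a variant of the one introduced by Bielecki (1956). For $\Lambda>0$ and $b_0=d/(2n)$, define

$$\varphi(x)=\exp\sum_k(\Lambda v_k+b_0u_k)\ge1,\qquad Z=\max_{j}\max_{x\in S}\frac{v_j|\delta_j|}{\varphi}.$$

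The maximum is finite because $S$ is compact. Put $\psi(s)=1-e^{-a\theta s}$. Along the path of Step 3, no $v_k$ rises and $v_j$ falls by at least $v_j(x)\psi(s)$. Hence

$$\varphi(x(s))\le\varphi(x)\exp\big(ds/2-\Lambda v_j(x)\psi(s)\big).$$

Also $e^{-ds^*}\le e^{-b_0s^*}\le e^{-b_0T}\varphi(x)$. Multiply (11) by $v_j(x)/\varphi(x)$, use $ve^{-\Lambda v\psi}\le\min\{1,1/(\Lambda\psi)\}$ for $v\in(0,1]$, and maximize over $j$ and $x$. This gives

$$Z\le K\big(e^{-b_0T}+\Delta\big)+KZ\int_0^\infty e^{-ds/2}\min\Big\{1,\frac1{\Lambda\psi(s)}\Big\}\,ds .$$

Here $K$ does not depend on $\Lambda$ or $T$. The integral tends to zero as $\Lambda\to\infty$, by dominated convergence. Fix $\Lambda$ so that $K$ times the integral is at most $1/2$. Then $Z\le2K(e^{-b_0T}+\Delta)$.

At $x^0$ we have $v_j=1$ and $\varphi=e^{n\Lambda}$. Therefore

$$|X(r^0)-\tilde X(r^0)|=|\zeta(x^0)|\le\kappa|\delta(x^0)|\le\kappa e^{n\Lambda}Z\le K(\Delta+\ell^{\,b}),\qquad b=b_0/\tilde\kappa .$$

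The bound for log markups follows from (10). This proves Theorem 2.

For Theorem 1, let $\tilde R$ be consistent with the data and let $r^0\in U$. By Proposition 1, Theorem 2 applies with $\Delta=0$ and every small $\ell$. Letting $\ell\to0$ gives $\tilde X(r^0)=X(r^0)$. So $\tilde R=R$ on $X(U)=\mathcal X$. Margins and costs follow from (3) and (4). ∎

### A.6 Proof of Lemma 3

Let $\alpha_{i0}=1-\sum_j\alpha_{ij}$. Differentiating (6) gives

$$\frac{\partial R_j}{\partial x_k}=\sum_iB_i\rho_i\alpha_{ij}\big(\alpha_{ik}-\mathbb I_{j=k}\big).$$

This matrix is symmetric, with nonnegative off-diagonal entries and negative column sums. We have $N_{jj}\le\max_i\rho_i$. The row sum $\sum_kN_{jk}$ is a weighted average of the numbers $\rho_i\alpha_{i0}$, which are bounded away from zero on each orthant. So M1 holds.

For M2, let $\rho_j^*=\min\{\rho_i:\beta_{ij}>0\}$. Choose $a>0$ so small that every $\rho_i$, and every positive difference between two of them, is at least $2a$. With $v_k=e^{-ax_k}$,

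$$R_je^{\rho_j^*x_j}=\sum_{i:\beta_{ij}>0}\frac{B_i\beta_{ij}\,v_j^{(\rho_i-\rho_j^*)/a}}{1+\sum_k\beta_{ik}v_k^{\rho_i/a}}.$$

The right side is positive and $C^2$ in $v$ on $[0,\infty)^n$. Calling its logarithm $h_j(v)$, we get

$$N_{jk}=\rho_j^*\mathbb I_{j=k}+av_k\,\partial h_j/\partial v_k .$$

The image of an orthant under $x\mapsto v$ has a compact box as its closure. On that box $N$ is $C^1$ in $v$, and the inequalities of M1 extend by continuity. By (3) and (8), $\mu$ is also $C^1$ in $v$ on the box. Hence $P_{jk}=\mathbb I_{j=k}+av_k\,\partial\mu_j/\partial v_k$. The partial derivatives in both expressions are bounded on the box, which gives M2. ∎

### A.7 Proof of Theorem 3

Let $\tilde R$ satisfy M3 and be consistent with the data. Fix $r^0\in U$, and put $x^0=\tilde X(r^0)$ and $S=\{x\ge x^0\}$. By M1(a), any point of $\tilde R(S)$ in the range of $R$ belongs to $U$. Proposition 1 and Lemma 5 then give

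$$\text{for each }x\in S\text{ there is }\hat x\text{ with }R(\hat x)=\tilde R(x)\text{ and }\Gamma(\hat x)=\tilde\Gamma(x). \tag{12}$$

I show by induction on $n$ that, for any two systems satisfying M1 and M3 and any orthant $S$, condition (12) implies $\tilde R=R$ on $S$. This gives $X(r^0)=\tilde X(r^0)$ and proves the theorem. Each point of $S$ is the corner of a smaller orthant, so it suffices to prove equality at the corner $x^0$.

Write $x=(y,\tau)$ with $\tau=x_n$. A *strip* is the product of a compact box of values of $y$ and a half-line $\tau\ge\tau_0$. On a strip, call a smooth function *tame* if it and each of its derivatives are bounded. Call it *small* if it is $R_n$ times a tame function. Constants $K$ may now depend on both systems and on the strip.

By M1, on a strip $R_j$ is bounded above and away from zero for $j<n$, and $R_n\le Ke^{-\tau/\kappa}$. By M3, derivatives of small functions are small. With single-product firms, $\Gamma_j=x_j+\log\frac{N_{jj}}{1+N_{jj}}$. Symmetry and the identity $\partial_nN_{jj}=\partial_jN_{jn}$ show that, for $j<n$,

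$$N_{jn}=\frac{R_n}{R_j}N_{nj}\quad\text{and}\quad P_{jn}=\frac{\partial_jN_{jn}}{N_{jj}(1+N_{jj})}\quad\text{are small.} \tag{13}$$

The same statements hold for $\tilde R$, with $\tilde R_n$ in place of $R_n$.

**Step 1: Removing product $n$.** This step is vacuous if $n=1$. By (13), for $j<n$ the function $\log R_j(\cdot,\tau)$ converges as $\tau\to\infty$, locally uniformly and with all derivatives. The limit defines a demand system $R^\infty$ for $n-1$ products, and $\Gamma_j\to\Gamma_j^\infty$ locally uniformly. The system $R^\infty$ inherits M1 and M3, because dropping the entries $N_{jn}\le0$ only raises row sums. Define $\tilde R^\infty$ in the same way.

By Lemma 5, $\hat x-x$ is bounded on $S$. Letting $\tau\to\infty$ along a subsequence in (12) therefore gives (12) for $R^\infty$ and $\tilde R^\infty$ on $\{y\ge y^0\}$. By induction they agree there.

Put $G=\tilde R-R$. For every $n\ge1$ we now have $G(y,\tau)\to0$ as $\tau\to\infty$, for $y\ge y^0$. By symmetry, the function

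$$V(y,\tau)=-\int_\tau^\infty G_n(y,s)\,ds$$

satisfies $\nabla V=G$ on $S$.

**Step 2: Equations for $V$.** Work on the strip $\Sigma=\{y^0\le y\le y^0+1,\ \tau\ge\tau^0\}$. The function $\zeta$ is bounded and satisfies $I+\partial\zeta/\partial x=N(\hat x)^{-1}\tilde N(x)$. Repeated differentiation shows that $\zeta$ is tame. So are $\delta$, $\bar N$, $\bar N^{-1}$, $\bar P$, $\nu$, $1/\tilde m_j$, and $Q$.

The ratios $R_k(x+s\zeta)/R_k(x)$ and their reciprocals are tame, uniformly in $s\in[0,1]$. By (13), $\bar N_{jn}$ and $\bar P_{jn}$ are therefore small for $j<n$. Let $\iota$ be the $n$th unit vector. Up to small terms, $\bar N\iota=\bar N_{nn}\iota$ and $\bar P\iota=\bar P_{nn}\iota$. Hence, again up to small terms, $\bar N^{-1}\iota=\iota/\bar N_{nn}$ and

$$Q\iota=(1+N_{nn})\,\nu_n\frac{\bar P_{nn}}{\bar N_{nn}}\,\iota .$$

So $Q_{jn}$ is small for $j<n$, and $Q_{nn}\ge d>0$ for all large $\tau$.

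Since $e=0$, equation (9) reads $\tilde m_j\partial_j\delta_j=(Q\delta)_j$. Write $G_j=\lambda_j\delta_j$ with $\lambda_j=R_j\int_0^1e^{s\delta_j}ds$. Then

$$\partial_j^2V=\sum_kA_{jk}\,\partial_kV,\qquad A_{jk}=\mathbb I_{j=k}\,\partial_j\log\lambda_j+\frac{\lambda_jQ_{jk}}{\lambda_k\tilde m_j}. \tag{14}$$

Every $A_{jk}$ is tame. The only unbounded factor is $1/\lambda_n$. It cancels when $j=n$, and it multiplies the small function $Q_{jn}$ when $j<n$.

**Step 3: The values of $V$ control its derivatives.** This is the classical argument for overdetermined systems of finite type. Let $\Phi$ be the Euclidean norm of the vector of all derivatives of $V$ of orders $1,\dots,n$. A derivative of order $n+1$ in $n$ variables repeats some index. By (14), it is bounded by $K\Phi$. Gronwall's inequality along segments then gives

$$\Phi(x')\le e^{K|x'-x|}\,\Phi(x)\qquad\text{for }x,x'\in\Sigma. \tag{15}$$

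Take $x=(y^0,\tau)$ and the cube $C=x+[0,h]^n$, with $h\le1$. On $C$, the Taylor polynomial of $V$ of degree $n$ at $x$ differs from $V$ by at most $Kh^{n+1}\Phi(x)$. All norms on polynomials of degree at most $n$ are equivalent, so rescaling $C$ to the unit cube gives

$$h^n\Phi(x)\le K\Big(\sup_C|V|+h^{n+1}\Phi(x)\Big),$$

with $K$ independent of $h$ and $\tau$. Fix $h$ small enough to absorb the last term. Let $\Sigma_\tau$ be the part of $\Sigma$ where $x_n\ge\tau$, and put $M(\tau)=\sup_{\Sigma_\tau}\Phi$, which is finite by M1 and M3. Using (15) to move in $y$, we obtain

$$M(\tau)\le K\sup_{\Sigma_\tau}|V|. \tag{16}$$

**Step 4: The gap vanishes.** For $k<n$, $|\delta_k|\le K|G_k|\le K\Phi$. The $n$th equation therefore has the form

$$\partial_n\delta_n=(Q_{nn}/\tilde m_n)\,\delta_n+f,\qquad|f|\le K\Phi .$$

For large $\tau$ the coefficient on $\delta_n$ is at least $d$, and $\delta_n$ is bounded. Solving backward from infinity gives $|\delta_n|\le KM(\tau)$ on $\Sigma_\tau$. Hence $|G_n|\le Ke^{-x_n/\kappa}M(\tau)$ there, and integration gives $|V|\le Ke^{-\tau/\kappa}M(\tau)$ on $\Sigma_\tau$.

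By (16), $M(\tau)\le Ke^{-\tau/\kappa}M(\tau)$. So $M(\tau)=0$ for large $\tau$. By (15), $\Phi=0$ on all of $\Sigma$. In particular $G(x^0)=0$, which completes the induction. ∎

### A.8 Proof of Lemma 4

For $j\in g$, differentiating (7) gives

$$N_{jk}=\rho_g\mathbb I_{j=k}-(\rho_g-\rho)\,\alpha_{k|g}\,\mathbb I_{k\in g}-\rho R_k .$$

The off-diagonal entries are nonpositive, $N_{jj}\le\rho_g$, and $R_jN_{jk}$ is symmetric. Each row sums to $\rho(1-\sum_kR_k)$, which is bounded away from zero on an orthant. By symmetry, total revenue falls in each price. So M1 holds.

All derivatives of $N$ are polynomials in the within-nest shares and the revenues, so they are bounded. Both $\alpha_{j|g}$ and $R_j$ are nonincreasing in $x_j$, so $\partial_jN_{jj}\ge0$. Hence $P_{jj}=1+\partial_jN_{jj}/(N_{jj}(1+N_{jj}))\ge1$, and M3 holds. ∎

### A.9 Proof of Proposition 2

By Theorem 1 or Theorem 3, $R$ is identified on the open set $\mathcal X$. So are $x^0=X(r^0)$ and $z^0=\gamma(r^0)$.

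Margins, elasticities, and diversion ratios follow from (3) and (1). Cost and merger pass-through rates are functions of these objects and the second derivatives of $R$ at $x^0$. Pricing pressure indices and compensating cost reductions are functions of margins, own-price elasticities, revenue diversion ratios, and $\ddot c$ (Koh, 2025, Propositions 1 and 4). This proves part 1.

A price change $\ddot p$ leads to

$$x_j=x_j^0+\log(1+\ddot p_j),\qquad m_j=1-(1+\ddot c_j)\,e^{z_j^0-x_j}.$$

Whenever $x\in\mathcal X$, revenues, profits, and conditions (2) under the new ownership are known functions of $\ddot p$. By M1(a), $\ddot p\ge0$ implies $x\in\mathcal X$. This proves part 2.

The change in consumer surplus is $-\int\sum_jq_j\,dp_j=-\int R(x)\cdot dx$, which is independent of the path under symmetry. It can be computed along the two segments that join $x^0$ and $x$ to their coordinatewise maximum, and both segments lie in $\mathcal X$. This proves part 3.

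If $\bar r=\infty$, then $\mathcal X=\mathbb R^n$. Every firm's post-merger payoff is then a known function of $\ddot p$ on its whole domain, which proves part 4. ∎
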